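\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dS}{d_{\mathcal S}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\nobreak\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of existence, uniqueness and moment bounds\\ for the spatial Muller's ratchet}
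\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spatial Muller's ratchet is a non-monotone particle system with infinitely many types and unbounded birth and death rates. Madeira, Ortgiese and Penington constructed it as a limit of truncated systems. We give a short, self-contained proof of their theorem and of their moment bounds. All the truncated systems are driven by the same Poisson measures. At each deme, we add to the $\ell_1$ distance between two populations a multiple of the difference between their sizes. For this distance the dynamics satisfies a one-sided Lipschitz bound, and one Lyapunov function then shows that the truncated systems form a Cauchy sequence. The moment bounds come from one exponential supermartingale. The proof also gives c\`adl\`ag paths from every initial configuration in the state space, and moment bounds that are uniform in time.
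\end{abstract}

\section{Introduction}\label{sec:intro}

An asexual lineage passes on all of its harmful mutations and occasionally acquires new ones. The resulting loss of fitness is known as Muller's ratchet~\cite{Muller}. To study this effect in an expanding population, Foutel-Rodier and Etheridge~\cite{FE} introduced a particle system in which individuals move between demes, and reproduce and die at rates that depend on the size of their deme. The type of an individual is its number of mutations, and higher types reproduce more slowly.

It is not obvious that such a system can be started from infinitely many particles: the rates are unbounded, and competition between types destroys monotonicity. Madeira, Ortgiese and Penington~\cite{MOP} showed that it can, for a general class of polynomial rates. They proved that systems truncated in space and in type converge to a strong Markov process that does not depend on the truncation, and they bounded the moments of its local density. These results underlie their law of large numbers~\cite{MOP2}. Their proof, the only one we know of, combines correlation functions, several tightness arguments, a convergence theorem for semigroups on spaces that are not locally compact, and a genealogical analysis of a coupling with five classes of particles.

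In this article we prove both main theorems of~\cite{MOP} by two generator computations. The first shows that the ordinary basic coupling of two truncated systems keeps them close, provided that their distance is measured in a suitable way. The truncated systems therefore converge on a single probability space, and the limit inherits its properties from them. The second computation bounds exponential moments. Apart from elementary facts about Poisson measures, Markov chains and martingales, no outside result is used.

\medskip
\noindent\textbf{Structure of the article.} Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:discussion} explains the obstacle, credits earlier work and outlines the proof. We build the truncated systems in Section~\ref{sec:approx} and bound their moments in Section~\ref{sec:moments}. In Section~\ref{sec:construction} we deduce the theorems from a stability estimate, Proposition~\ref{prop:stability}, which is proved in Section~\ref{sec:coupling}.

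\medskip
\noindent\textbf{Notation.} For a sequence $u=(u_k)_{k\in\mathbb N_0}$ we write $\|u\|=\sum_k|u_k|$, and $e_k$ is the $k$th unit sequence. We set $\sgn 0=0$. The bounded continuous real functions on a metric space $\cS$ are denoted by $\mathscr C_b(\cS,\mathbb R)$. Processes $X^n$ converge to $X$ \emph{locally uniformly in probability} if, for every $T$, the supremum over $[0,T]$ of the distance between $X^n$ and $X$ tends to $0$ in probability.

\section{Model description and main results}\label{sec:model}

The model is that of~\cite[Section~2]{MOP}. Fix $L,m>0$, $N\in\mathbb N$ and $\mu\in[0,1]$. The set of demes is $\X=L^{-1}\mathbb Z$, and $x\sim y$ means $|x-y|=L^{-1}$. Consider a particle of type $k\in\mathbb N_0$ in a deme that holds $a$ particles in total.
\begin{itemize}
\item \textit{Migration}: it jumps to each neighbouring deme at rate $m/2$.
\item \textit{Reproduction}: at rate $s_kq_+(a/N)$ it places a child in its deme. The child has type $k+1$ with probability $\mu$, and type $k$ otherwise.
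\item \textit{Death}: it dies at rate $q_-(a/N)$.
\end{itemize}
The following assumptions are in force throughout.

\begin{assumption}[Fitness]\label{ass:s}
We have $1=s_0\ge s_1\ge s_2\ge\cdots\ge0$ and $s_k\to0$.
\end{assumption}

\begin{assumption}[Birth and death rates]\label{ass:q}
The maps $q_+,q_-:[0,\infty)\to[0,\infty)$ are polynomials, and $0\le\deg q_+<\deg q_-$.
\end{assumption}

A configuration $\xi$ records the number $\xi_k(x)\in\mathbb N_0$ of particles of type $k$ at each deme $x$. Let
\[
w(x)=(1+|x|)^{-2},\qquad \|\xi\|_\cS=\sum_{x\in\X}w(x)\|\xi(x)\|,\qquad \dS(\xi,\zeta)=\|\xi-\zeta\|_\cS .
\]
The state space $\cS$ is the set of configurations with $\|\xi\|_\cS<\infty$. It is a closed subset of a weighted $\ell_1$ space, so it is complete and separable. Since the entries are integers, each $\xi(x)$ has finite support, and $\xi^i\to\xi$ in $\cS$ implies that, for each $x$, $\xi^i(x)=\xi(x)$ for all large $i$.

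Put $q^N_\pm(a)=q_\pm(a/N)$. In a deme with population $u$, particles of type $k$ are born and die at the respective rates
\[
F^b_k(u)=\big((1-\mu)s_ku_k+\mathbf 1_{\{k\ge1\}}\,\mu s_{k-1}u_{k-1}\big)\,q_+^N(\|u\|),\qquad F^d_k(u)=u_k\,q_-^N(\|u\|).
\]
Let $e_k^{(x)}$ be the configuration with just one particle, of type $k$ at $x$. The set $\cJ_x$ of transitions issued from $x$ consists of the following increments $j$, for $k\in\mathbb N_0$ and $y\sim x$, with rates $c_j(\xi)$:
\[
\begin{array}{lll}
\text{birth:}& j=e_k^{(x)}, & c_j(\xi)=F^b_k(\xi(x)),\\[2pt]
\text{death:}& j=-e_k^{(x)}, & c_j(\xi)=F^d_k(\xi(x)),\\[2pt]
\text{migration:}& j=e_k^{(y)}-e_k^{(x)},\quad & c_j(\xi)=\frac m2\,\xi_k(x).
\end{array}
\]
With $\cJ=\bigcup_x\cJ_x$ and $\nabla_j\phi(\xi)=\phi(\xi+j)-\phi(\xi)$, the generator is
\[
\cL\phi(\xi)=\sum_{j\in\cJ}c_j(\xi)\nabla_j\phi(\xi),
\]
where terms of rate zero are omitted. Set $\nu=1+\deg q_-$. The class of test functions $\mathscr C_*(\cS,\mathbb R)$ consists of the continuous $\phi:\cS\to\mathbb R$ for which there is $C_\phi<\infty$ with
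\begin{equation}\label{eq:Cstar}
|\nabla_j\phi(\xi)|\le C_\phi\,w(x)^\nu\qquad\text{whenever } x\in\X,\ j\in\cJ_x\text{ and }\xi,\xi+j\in\cS .
\end{equation}

A \emph{truncation} is a pair $n=(\lambda_n,K_n)\in(0,\infty)\times\mathbb N$, and $n\to\infty$ means that both entries tend to infinity. Thus a limit as $n\to\infty$ is the same along every choice of sequences. Let $\Lambda_n=\X\cap[-\lambda_n,\lambda_n]$. Put $c^n_j=0$ if $j$ involves a deme outside $\Lambda_n$ or is the birth of a particle of type greater than $K_n$, and put $c^n_j=c_j$ otherwise. Let $\cL^n$ be the generator with rates $c^n_j$, let $\eta^{n,\xi}$ be the corresponding Markov chain started from $\xi$, and let $P^n_t\phi(\xi)=\E[\phi(\eta^{n,\xi}(t))]$.

As in~\cite{MOP}, a \emph{(weakly) Feller semigroup} is a semigroup $\{P_t\}_{t\ge0}$ of positive linear contractions on the bounded Borel functions on $\cS$, with $P_0$ the identity, such that $(t,\xi)\mapsto P_t\phi(\xi)$ is continuous for each $\phi\in\mathscr C_b(\cS,\mathbb R)$. We write $\{\cF^\eta_{t+}\}_{t\ge0}$ for the right-continuous natural filtration of a process $\eta$.

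\begin{theorem}\label{thm:main}
The chains $\eta^{n,\xi}$, and c\`adl\`ag $\cS$-valued processes $\eta^\xi$ with $\eta^\xi(0)=\xi$, can be defined on one probability space, for all $\xi\in\cS$, so that the following hold with $P_t\phi(\xi):=\E[\phi(\eta^\xi(t))]$.
\begin{enumerate}[(i)]
\item As $n\to\infty$, $\eta^{n,\xi}\to\eta^\xi$ locally uniformly in probability. In particular, the convergence holds weakly in the Skorokhod $J_1$-topology, and $P^n_t\phi(\xi)\to P_t\phi(\xi)$ for all $t\ge0$ and $\phi\in\mathscr C_b(\cS,\mathbb R)$. The limits do not depend on the sequence of truncations.
\item The process $\eta=\eta^\xi$ is strong Markov: for every almost surely finite $\{\cF^\eta_{t+}\}$-stopping time $\tau$, every $t\ge0$ and every bounded Borel $\phi$,
\[
\E\big[\phi(\eta(\tau+t))\,\big|\,\cF^\eta_{\tau+}\big]=P_t\phi(\eta(\tau))\quad\text{almost surely}.
\]
In particular, its finite-dimensional distributions are given by $\{P_t\}_{t\ge0}$.
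\item The family $\{P_t\}_{t\ge0}$ is a weakly Feller semigroup.
\item For $\phi\in\mathscr C_*(\cS,\mathbb R)$ and $\eta=\eta^\xi$, the process
\[
M^\phi(T)=\phi(\eta(T))-\phi(\xi)-\int_0^T\cL\phi(\eta(t-))\,dt,\qquad T\ge0,
\]
is a c\`adl\`ag square-integrable $\{\cF^\eta_{t+}\}$-martingale.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:moments}
For each $p\ge1$ there is $C_p<\infty$, depending only on $p$, $q_+$ and $q_-$, such that for all $\xi\in\cS$,
\[
\sup_{T\ge0}\ \sup_{x\in\X}\E\big[\|\eta^\xi(T,x)\|^p\big]\le C_p\Big(\sup_{x\in\X}\|\xi(x)\|^p+N^p\Big).
\]
\end{theorem}

\begin{remark}
These statements contain Theorems~2.2 and~2.3 of~\cite{MOP}. There, the assertions about paths and moments require $\xi$ to lie in the set $\cS_0$ of configurations with bounded deme sizes and bounded types, and $C_p$ may depend on $T$. As in~\cite{MOP}, uniqueness means that the limit is independent of the truncations. We do not discuss the extension to non-polynomial rates that is mentioned in a remark of that paper.
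\end{remark}

\section{Discussion}\label{sec:discussion}

\subsection{Non-monotonicity}\label{ssec:nonmono}

An extra particle of one type raises the death rate of every other type. This spoils the usual $\ell_1$ estimate as well as monotonicity. For example, take $N=1$ and $q_-(a)=a^2$, and compare the populations $u=be_0+e_1$ and $v=be_0$, which are at distance $1$. The extra particle dies at rate $(b+1)^2$, while a particle of type $0$ dies in $u$ alone at rate $b(2b+1)$. Under the basic coupling, deaths therefore give $\|u-v\|$ the drift $b^2-b-1$, which is unbounded in $b$.

However, each of these deaths also closes the gap between the population sizes $\|u\|$ and $\|v\|$, and it is this gap that makes the per capita rates differ. A distance that charges for the gap can offset the loss.

\subsection{Comparison with the literature}

The general scheme is classical. Weighted $\ell_1$ state spaces go back to Liggett and Spitzer~\cite{LS}, and Chen~\cite[Chapter~13]{Chen} constructs reaction-diffusion processes from Lipschitz estimates for coupled finite systems. Garcia and Kurtz~\cite{GK} construct spatial birth-death processes from Poisson measures. Bezborodov, Kondratiev and Kutoviy~\cite{BKK} do so on a lattice, under one-sided Lipschitz conditions on the rate at each site. The example above shows that their condition on death rates fails here if each pair (deme, type) is treated as a site.

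The closest work is~\cite{MOP} itself. The cancellation described in Section~\ref{ssec:nonmono} is what drives the `partial recovery' rule in the coupling of~\cite[Section~7]{MOP}, and we owe the idea to that rule. Our contribution is to express it through a norm, so that neither a special coupling nor a genealogy is needed, and to absorb all truncation errors in the same Lyapunov function. The norm is a perturbation of a familiar matching distance between point configurations (compare~\cite{SX}). Changing the distance to make a competitive dynamics non-expansive is also a theme of Bansaye~\cite{Bansaye}.

The moment bounds in~\cite{MOP} use the Poisson polynomials of~\cite{BDPP,DP}. The product in Section~\ref{sec:moments} is their generating function, and the cancellation of migration there is the classical duality for independent random walks; see also~\cite{RS}.

\subsection{Overview of the proof}

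At a single deme we measure the difference $z=u-v$ of two populations by
\[
\delta(z)=\|z\|+\theta\,\Big|\sum_kz_k\Big|,
\]
with $\theta$ slightly less than $1$. Taking $\theta$ near $1$ cancels most of the bad term in Section~\ref{ssec:nonmono}. Keeping $\theta<1$ ensures that deaths still contract $\delta$ when the two sizes are equal. In crowded demes this contraction beats the births, and in the other demes all rates are Lipschitz. This is Lemma~\ref{lem:local}.

To pass from one deme to the lattice, we split the weight as $w=(w-\eps)^++(w\wedge\eps)$. The first part has finite support, and we use it to weight $\delta$. The second part weights the total number of particles in the two systems. That term is small initially, and it pays for the truncations in both space and type. The sum $V$ of the two terms dominates $\dS$ and has drift at most $CV$, so the maximal inequality for supermartingales gives convergence of whole paths.

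\section{Construction of the approximating processes}\label{sec:approx}

We begin with two constants. With $\rho=(1+L^{-1})^2$ we have
\begin{equation}\label{eq:rho}
w(y)\le\rho\,w(x)\qquad\text{for }x\sim y .
\end{equation}
By Assumption~\ref{ass:q}, $\kappa:=\sup_{r\ge0}r\big(1+3q_+(r)-\frac12q_-(r)\big)$ is finite and non-negative. It depends only on $q_+$ and $q_-$, and
\begin{equation}\label{eq:kappa}
a\big(1+3q^N_+(a)-\tfrac12q^N_-(a)\big)\le\kappa N\qquad\text{for all }a\ge0 .
\end{equation}
Since $s_k\le1$, the total birth rate in a deme of size $a$ is at most $aq_+^N(a)$. The total death rate is $aq_-^N(a)$.

We use Dynkin's formula in the following form. Let $X$ be a non-explosive Markov chain on a countable set, with generator $\cG$, a deterministic initial state, and finitely many possible transitions from each state. If $\Psi_t(\cdot)$ is continuously differentiable in $t$, then
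\[
\Psi_t(X(t))-\int_0^t(\partial_s+\cG)\Psi_s(X(s))\,ds
\]
is a local martingale; the jump times localise it, since only finitely many states can be reached in a given number of jumps. Hence, by Fatou's lemma,
\begin{equation}\label{eq:super}
\Psi\ge0\ \text{ and }\ (\partial_t+\cG)\Psi\le0\quad\Longrightarrow\quad\Psi_t(X(t))\text{ is a supermartingale.}
\end{equation}

Let $(\Pi_j)_{j\in\cJ}$ be independent Poisson random measures on $(0,\infty)^2$ with Lebesgue intensity. The first coordinate is time, and $\{\cF_t\}_{t\ge0}$ is the completed right-continuous filtration that they generate. For every $n$ and $\xi$, let $\eta^{n,\xi}$ start from $\xi$ and jump by $j$ at time $t$ exactly when
\begin{equation}\label{eq:rule}
\Pi_j\text{ has an atom }(t,r)\text{ with }r\le c^n_j(\eta^{n,\xi}(t-)).
\end{equation}
Only countably many configurations agree with $\xi$ outside $\Lambda_n$, and each has finitely many transitions with $c^n_j>0$. So~\eqref{eq:rule} defines, jump by jump, a Markov chain with generator $\cL^n$ up to its explosion time.

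\begin{lemma}\label{lem:chain}
The chain $\eta^{n,\xi}$ does not explode. For every almost surely finite $\{\cF_t\}$-stopping time $\tau$, every $t\ge0$ and every $\phi\in\mathscr C_b(\cS,\mathbb R)$,
\begin{equation}\label{eq:SMn}
\E\big[\phi(\eta^{n,\xi}(\tau+t))\,\big|\,\cF_\tau\big]=P^n_t\phi(\eta^{n,\xi}(\tau)).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z(\zeta)$ be the number of particles of $\zeta$ in $\Lambda_n$, and let $\tau_R$ be the first time that $Z(\eta^{n,\xi})\ge R$. Before $\tau_R$ the total jump rate is bounded, so the chain stopped at $\tau_R$ does not explode. By~\eqref{eq:kappa}, $\cL^nZ\le\kappa N\,\#\Lambda_n$. Dynkin's formula gives $R\,\PP(\tau_R\le T)\le Z(\xi)+\kappa NT\,\#\Lambda_n$, and letting $R\to\infty$ rules out explosion. Identity~\eqref{eq:SMn} holds because the Poisson measures shifted by $\tau$ have their original law and are independent of $\cF_\tau$.
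\end{proof}

\section{Moment estimates}\label{sec:moments}

For $h:\Lambda_n\to\mathbb R$, let
\[
Ah(x)=\frac m2\sum_{y\in\Lambda_n,\ y\sim x}\big(h(y)-h(x)\big).
\]
This is the generator of one migrating particle. It is a symmetric matrix, so $e^{tA}$ is doubly stochastic.

\begin{proposition}\label{prop:exp}
For every $n$, $\xi\in\cS$, $T\ge0$ and $h:\Lambda_n\to[0,1]$,
\[
\E\Big[2^{\sum_{x}h(x)\|\eta^{n,\xi}(T,x)\|}\Big]\le\exp\Big(\sum_{x}(e^{TA}h)(x)\,\|\xi(x)\|+\kappa N\sum_xh(x)\Big),
\]
where the sums are over $\Lambda_n$.
\end{proposition}

\begin{proof}
For $t\in[0,T]$ let $h_t=e^{-(T-t)}e^{(T-t)A}h$. Then $0\le h_t\le1$ and $\partial_th_t=h_t-Ah_t$, so $\partial_t\sum_xh_t(x)=\sum_xh_t(x)$. Writing $a_x=\|\zeta(x)\|$, define
\[
\Psi_t(\zeta)=\prod_{x\in\Lambda_n}e^{-\kappa Nh_t(x)}\,(1+h_t(x))^{a_x}.
\]
A migration from $x$ to $y$ multiplies $\Psi_t$ by $(1+h_t(y))/(1+h_t(x))$. A birth at $x$ multiplies it by $1+h_t(x)$, and a death at $x$ divides it by the same factor. Therefore
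\begin{align*}
\frac{\partial_t\Psi_t}{\Psi_t}&=\sum_x\Big(a_x\,\frac{h_t(x)-Ah_t(x)}{1+h_t(x)}-\kappa Nh_t(x)\Big),\\
\frac{\cL^n\Psi_t}{\Psi_t}&\le\sum_xa_x\Big(\frac{Ah_t(x)}{1+h_t(x)}+q_+^N(a_x)h_t(x)-q_-^N(a_x)\frac{h_t(x)}{1+h_t(x)}\Big).
\end{align*}
The terms containing $A$ cancel in the sum. Using $1\le1+h_t\le2$ and then~\eqref{eq:kappa},
\[
\frac{(\partial_t+\cL^n)\Psi_t}{\Psi_t}\le\sum_xh_t(x)\Big(a_x\big(1+q^N_+(a_x)-\tfrac12q^N_-(a_x)\big)-\kappa N\Big)\le0 .
\]
By~\eqref{eq:super}, $\E[\Psi_T(\eta^{n,\xi}(T))]\le\Psi_0(\xi)$. The result follows since $h_T=h$, $h_0\le e^{TA}h$, and $2^r\le1+r\le e^r$ for $r\in[0,1]$.
\end{proof}

\begin{corollary}\label{cor:moments}
For every $n$, $\xi\in\cS$ and $T\ge0$,
\begin{equation}\label{eq:global}
\E\big[2^{\|\eta^{n,\xi}(T)\|_\cS}\big]\le\exp\Big(e^{m\rho T}\|\xi\|_\cS+\kappa N\sum_{x\in\X}w(x)\Big).
\end{equation}
If $\sigma:=N+\sup_y\|\xi(y)\|$ is finite, then also
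\begin{equation}\label{eq:localmoment}
\E\big[2^{\|\eta^{n,\xi}(T,x)\|/\sigma}\big]\le e^{1+\kappa}\qquad\text{for all }x\in\Lambda_n .
\end{equation}
\end{corollary}

\begin{proof}
For~\eqref{eq:global}, take $h=w$ on $\Lambda_n$. By~\eqref{eq:rho}, $Ah\le m\rho h$, and so $e^{TA}h\le e^{m\rho T}h$. The demes outside $\Lambda_n$ are frozen and contribute a factor of at most $\exp\big(\sum_{x\notin\Lambda_n}w(x)\|\xi(x)\|\big)$. For~\eqref{eq:localmoment}, take $h=\sigma^{-1}\mathbf 1_{\{x\}}$ and use $\sum_y(e^{TA}h)(y)=\sigma^{-1}$.
\end{proof}

\section{Construction of the spatial Muller's ratchet}\label{sec:construction}

For $\eps\in(0,1)$, let
\[
w_\eps=w\wedge\eps,\qquad B_\eps=\{x\in\X:w(x)>\eps\},\qquad H_\eps(\xi)=\sum_{x\in\X}w_\eps(x)\big(1+\|\xi(x)\|\big).
\]
By dominated convergence, $H_\eps(\xi)\to0$ as $\eps\to0$, for each $\xi\in\cS$. Call a truncation $n$ \emph{$\eps$-admissible} if $s_{K_n}\le\eps$ and $\Lambda_n$ contains the finite set $B_\eps$ together with its neighbours. For fixed $\eps$, this holds as soon as $\lambda_n$ and $K_n$ are large enough. The following estimate is proved in Section~\ref{sec:coupling}.

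\begin{proposition}[Stability]\label{prop:stability}
There is $C<\infty$, depending only on $L$, $m$, $N$, $q_+$ and $q_-$, with the following property. If $\eps\in(0,1)$ and $n,n'$ are $\eps$-admissible, then for all $\xi,\zeta\in\cS$ and $T,r>0$,
\begin{equation}\label{eq:stability}
\PP\Big(\sup_{t\le T}\dS\big(\eta^{n,\xi}(t),\eta^{n',\zeta}(t)\big)>r\Big)\le\frac{2e^{CT}}{r}\big(\dS(\xi,\zeta)+H_\eps(\xi)\big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take the assertions in order.

\step{Proof of assertion (i):}

Taking $\zeta=\xi$ and $\eps$ small in~\eqref{eq:stability} shows that $\eta^{n,\xi}$ is Cauchy, as $n\to\infty$, for locally uniform convergence in probability. As $\cS$ is complete, it has a limit $\eta^\xi$. Along a suitable sequence of truncations, the convergence is almost surely uniform on bounded intervals. So we may take $\eta^\xi$ to be c\`adl\`ag and $\{\cF_t\}$-adapted, with $\eta^\xi(0)=\xi$. Locally uniform convergence implies $J_1$-convergence, and~(i) follows.

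We record a consequence for later use. Letting $n\to\infty$ in~\eqref{eq:stability} shows that this bound also holds with $\eta^\xi$ in place of $\eta^{n,\xi}$. Hence, if $\xi^i\to\xi$ and $n_i\to\infty$, then $\eta^{n_i,\xi^i}\to\eta^\xi$ locally uniformly in probability. In particular,
\begin{equation}\label{eq:contconv}
P^{n_i}_t\phi(\xi^i)\to P_t\phi(\xi)\qquad\text{for }t\ge0,\ \phi\in\mathscr C_b(\cS,\mathbb R).
\end{equation}
Letting also $n'\to\infty$, and then $\eps\to0$, gives
\begin{equation}\label{eq:lip}
\PP\Big(\sup_{t\le T}\dS\big(\eta^{\xi}(t),\eta^{\zeta}(t)\big)>r\Big)\le\frac{2e^{CT}}{r}\,\dS(\xi,\zeta).
\end{equation}
Thus $P_t\phi$ is continuous for $\phi\in\mathscr C_b(\cS,\mathbb R)$. By the monotone class theorem, it is Borel for bounded Borel $\phi$.

For the rest of the proof, fix $\xi$, write $\eta=\eta^\xi$, and let $\eta^n=\eta^{n,\xi}$ run along a sequence that converges to $\eta$ almost surely, uniformly on bounded intervals.

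\step{Proof of assertion (ii):}

Since $\cF^\eta_{t+}\subseteq\cF_t$, the time $\tau$ is an $\{\cF_t\}$-stopping time. Almost surely, $\eta^n(\tau)\to\eta(\tau)$ and $\eta^n(\tau+t)\to\eta(\tau+t)$. For $\phi\in\mathscr C_b(\cS,\mathbb R)$, we pass to the limit in~\eqref{eq:SMn}, using bounded convergence on the left and~\eqref{eq:contconv} on the right. This gives
\[
\E\big[\phi(\eta(\tau+t))\,\big|\,\cF_\tau\big]=P_t\phi(\eta(\tau)).
\]
The identity extends to bounded Borel $\phi$ by the monotone class theorem. Its right-hand side is measurable with respect to $\cF^\eta_{\tau+}\subseteq\cF_\tau$, so the tower property gives~(ii).

\step{Proof of assertion (iii):}

By definition, each $P_t$ is a positive linear contraction and $P_0$ is the identity. Taking expectations in~(ii) with $\tau=s$ gives $P_{s+t}=P_sP_t$. Now let $(t_i,\xi^i)\to(t,\xi)$. Each $\eta^n$ is almost surely continuous at the fixed time $t$, and so is the locally uniform limit $\eta$. Together with~\eqref{eq:lip}, this shows that
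\[
\dS\big(\eta^{\xi^i}(t_i),\eta(t)\big)\le\dS\big(\eta^{\xi^i}(t_i),\eta(t_i)\big)+\dS\big(\eta(t_i),\eta(t)\big)\to0
\]
in probability. Hence $P_{t_i}\phi(\xi^i)\to P_t\phi(\xi)$ for $\phi\in\mathscr C_b(\cS,\mathbb R)$.

\step{Proof of assertion (iv):}

The total rate of the transitions in $\cJ_x$ at $\zeta$ is at most a constant times $(1+\|\zeta(x)\|)^\nu$. By~\eqref{eq:Cstar}, and since $w\le1$ and $\nu\ge1$, there is $C'_\phi$ such that for all $E\subseteq\X$ and $\zeta\in\cS$,
\begin{equation}\label{eq:genbound}
\sum_{x\in E}\sum_{j\in\cJ_x}c_j(\zeta)\big(|\nabla_j\phi(\zeta)|+|\nabla_j\phi(\zeta)|^2\big)\le C'_\phi\Big(\sum_{x\in E}w(x)\big(1+\|\zeta(x)\|\big)\Big)^\nu .
\end{equation}
In particular, the series $\cL\phi$ converges absolutely. We claim that
\begin{equation}\label{eq:genconv}
\cL^{n_i}\phi(\zeta^i)\to\cL\phi(\zeta)\qquad\text{whenever }\zeta^i\to\zeta\text{ and }n_i\to\infty .
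\end{equation}
For each fixed $x$ we have $\zeta^i(x)=\zeta(x)$ for large $i$. The terms issued from $x$ then form a fixed finite sum, which converges because $\phi$ is continuous. By~\eqref{eq:genbound} and $c^n_j\le c_j$, the terms issued from $\{|x|>R\}$ contribute at most
\[
C'_\phi\Big(\dS(\zeta^i,\zeta)+\sum_{|x|>R}w(x)\big(1+\|\zeta(x)\|\big)\Big)^\nu,
\]
which is small for large $i$ and $R$. This proves~\eqref{eq:genconv}. The same argument shows that $\cL\phi$ is continuous.

By Dynkin's formula,
\[
M^n(T)=\phi(\eta^n(T))-\phi(\xi)-\int_0^T\cL^n\phi(\eta^n(t))\,dt
\]
is an $\{\cF_t\}$-local martingale. Its predictable bracket is
\[
\langle M^n\rangle(T)=\int_0^T\sum_jc^n_j(\eta^n(t))\,|\nabla_j\phi(\eta^n(t))|^2\,dt .
\]
By~\eqref{eq:genbound} and~\eqref{eq:global}, $\sup_n\E[\langle M^n\rangle(T)]<\infty$. So the $M^n$ are martingales, and $\sup_n\E[M^n(T)^2]<\infty$.

Almost surely, $\sup_n\sup_{t\le T}\|\eta^n(t)\|_\cS<\infty$, and $\eta(t-)=\eta(t)$ for all but countably many $t$. Hence~\eqref{eq:genbound},~\eqref{eq:genconv} and bounded convergence give $M^n(T)\to M^\phi(T)$ almost surely. By the $L^2$ bound, the convergence also holds in $L^1$ and the limit lies in $L^2$. Thus $M^\phi$ is a square-integrable $\{\cF_t\}$-martingale. It is c\`adl\`ag and adapted to the smaller filtration $\{\cF^\eta_{t+}\}$, so it is a martingale for that filtration too.
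\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
We may assume that $\sigma=N+\sup_y\|\xi(y)\|$ is finite. By Theorem~\ref{thm:main}(i) and Fatou's lemma,~\eqref{eq:localmoment} holds for $\eta^\xi$ at every $x\in\X$ and $T\ge0$. Hence
\[
\E\big[\|\eta^\xi(T,x)\|^p\big]\le e^{1+\kappa}\Big(\sup_{r\ge0}r^p2^{-r}\Big)\sigma^p .
\]
Finally, $\sigma^p\le2^{p-1}\big(N^p+\sup_y\|\xi(y)\|^p\big)$.
\end{proof}

\section{Spread of discrepancies}\label{sec:coupling}

It remains to prove Proposition~\ref{prop:stability}. By~\eqref{eq:rule}, the pair $(\eta^{n,\xi},\eta^{n',\zeta})$ is a non-explosive Markov chain; let $\cG$ be its generator. From a state $(\xi,\zeta)$, both coordinates jump by $j$ at rate $c^n_j(\xi)\wedge c^{n'}_j(\zeta)$, and the coordinate with the larger rate jumps alone at the excess rate. Thus
\begin{equation}\label{eq:diff}
\xi-\zeta\ \text{ jumps by }\ \sgn(\Delta_j)\,j\ \text{ at rate }\ |\Delta_j|,\qquad\text{where }\Delta_j=c^n_j(\xi)-c^{n'}_j(\zeta).
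\end{equation}

We first study a single deme. Write $f=q^N_+$ and $g=q^N_-$. There are constants $\alpha,a_0\ge1$ such that, whenever $a\ge a_0$ and $0\le b\le a$,
\begin{equation}\label{eq:poly}
0\le g(a)-g(b)\le\alpha\,\frac{g(a)}{a}(a-b),\qquad f(a)\le\alpha\,\frac{g(a)}a,\qquad|f(a)-f(b)|\le\alpha\,\frac{g(a)}{a^2}(a-b).
\end{equation}
Indeed, $g$ is non-constant with a positive leading coefficient, so $g(a)=\max_{[0,a]}g$ for large $a$. Comparing degrees, $f(a)$ and $\max_{[0,a]}|g'|$ are $O(g(a)/a)$, and $\max_{[0,a]}|f'|$ is $O(g(a)/a^2)$. Now apply the mean value theorem. Increasing $a_0$, we may assume that $a_0\ge4\alpha(1+\alpha)$. Set
\[
\theta=\frac{\alpha}{1+\alpha},\qquad\delta(z)=\|z\|+\theta\,\Big|\sum_kz_k\Big| .
\]
Then $\delta$ is a norm with $\|z\|\le\delta(z)\le2\|z\|$. In particular, changing one entry of $z$ by $1$ changes $\delta(z)$ by at most $2$.

Let $u,v$ be finitely supported sequences of non-negative integers. With $z=u-v$ and $r_k=F^d_k(u)-F^d_k(v)$, define
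\[
\beta(u,v)=\sum_k\big|F^b_k(u)-F^b_k(v)\big|,\qquad\gamma(u,v)=\sum_k|r_k|\big(\delta(z-\sgn(r_k)e_k)-\delta(z)\big).
\]
By~\eqref{eq:diff}, in the absence of truncation, $\beta$ is the rate of unshared births and $\gamma$ is the drift of $\delta(z)$ due to deaths.

\begin{lemma}[One-sided Lipschitz bound]\label{lem:local}
There is $C_0<\infty$, depending only on $N$, $q_+$ and $q_-$, such that for all $u,v$,
\[
\gamma(u,v)+2\beta(u,v)\le C_0\|u-v\| .
\]
\end{lemma}

\begin{proof}
Both sides are symmetric in $u$ and $v$, so we may assume that $a:=\|u\|\ge b:=\|v\|$. Then $0\le a-b=\sum_kz_k\le\|z\|$. Put $G=g(a)-g(b)$. From the definitions of the rates and $s_k\le1$,
\begin{equation}\label{eq:split}
r_k=g(a)z_k+Gv_k,\qquad\beta\le f(a)\|z\|+b\,|f(a)-f(b)| .
\end{equation}
If $a\le a_0$, the claim follows from~\eqref{eq:split} and $\gamma\le2\sum_k|r_k|$, because $f$ and $g$ are bounded and Lipschitz on $[0,a_0]$.

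Suppose that $a>a_0$. By~\eqref{eq:poly} and~\eqref{eq:split},
\begin{equation}\label{eq:large}
0\le Gb\le\alpha\,g(a)\|z\|,\qquad2\beta\le\frac{4\alpha}{a}\,g(a)\|z\|\le(1-\theta)\,g(a)\|z\|,
\end{equation}
and $G\ge0$. For an integer $i$ and a real $r$,
\begin{equation}\label{eq:abs}
|r|\big(|i-\sgn r|-|i|\big)=\begin{cases}-r\sgn i&\text{if }i\ne0,\\ |r|&\text{if }i=0.\end{cases}
\end{equation}
Write $\gamma=\gamma_1+\theta\gamma_2$, where $\gamma_1$ comes from the term $\|z\|$ in $\delta$ and $\gamma_2$ from the term $|\sum_kz_k|$. For $i=z_k$ and $r=r_k$, the quantity in~\eqref{eq:abs} is at most $-g(a)|z_k|+Gv_k$ in both cases. Summing over $k$,
\[
\gamma_1\le-g(a)\|z\|+Gb .
\]
To compute $\gamma_2$, we use~\eqref{eq:abs} with $i=a-b$.
\begin{itemize}
\item If $a=b$, then $G=0$ and $\gamma_2=\sum_k|r_k|=g(a)\|z\|$. Hence $\gamma\le-(1-\theta)g(a)\|z\|$.
\item If $a>b$, then $\gamma_2=-\sum_kr_k=-g(a)(a-b)-Gb\le-Gb$. By~\eqref{eq:large}, and since $(1-\theta)\alpha=\theta$,
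\[
\gamma\le-g(a)\|z\|+(1-\theta)Gb\le-(1-\theta)g(a)\|z\| .
\]
\end{itemize}
In both cases,~\eqref{eq:large} gives $\gamma+2\beta\le0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Let $\bar w=w-w_\eps$, which vanishes outside $B_\eps$, and define
\[
D(\xi,\zeta)=\sum_{x\in B_\eps}\bar w(x)\,\delta\big(\xi(x)-\zeta(x)\big),\qquad V(\xi,\zeta)=D(\xi,\zeta)+H_\eps(\xi)+H_\eps(\zeta).
\]
Since $w=\bar w+w_\eps$ and $\|z\|\le\delta(z)\le2\|z\|$, the triangle inequality gives
\begin{equation}\label{eq:sandwich}
\dS(\xi,\zeta)\le V(\xi,\zeta)\le2\,\dS(\xi,\zeta)+2H_\eps(\xi).
\end{equation}
We will show that $\cG V\le CV$ at every state $(\xi,\zeta)$, with $C$ independent of $\eps$, $n$ and $n'$. Write $a_x=\|\xi(x)\|$ and $b_x=\|\zeta(x)\|$.

\step{Step (1): The mass terms}

The weight $w_\eps$ also satisfies~\eqref{eq:rho}. Hence
\begin{equation}\label{eq:H}
\cL^nH_\eps(\xi)\le m\rho\,H_\eps(\xi)+\sum_{x\in\Lambda_n}w_\eps(x)\,a_x\big(f(a_x)-g(a_x)\big),
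\end{equation}
and the same bound holds for $\cL^{n'}H_\eps(\zeta)$, with $\Lambda_{n'}$ and $b_x$.

\step{Step (2): The effect of migration on $D$}

A migration from $x$ to $y$ can change $D$ only if $x$ or $y$ lies in $B_\eps$. By admissibility, neither system suppresses such a migration. So unshared migrations from $x$ to $y$ occur at total rate $\frac m2\|\xi(x)-\zeta(x)\|$. Each changes $D$ by at most $2\bar w(x)+2\bar w(y)\le2(1+\rho)w(x)$. The contribution of migration to $\cG D$ is therefore at most
\begin{equation}\label{eq:mig}
2m(1+\rho)\,\dS(\xi,\zeta).
\end{equation}

\step{Step (3): The effect of births and deaths on $D$}

Let $x\in B_\eps$. Neither system suppresses deaths at $x$. The births at $x$ that are suppressed in the first system have total rate
\[
\sum_{k>K_n}F^b_k(\xi(x))\le s_{K_n}a_xf(a_x)\le\eps\,a_xf(a_x),
\]
and likewise for the second system. So unshared births at $x$ occur at a total rate of at most
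\[
\beta(\xi(x),\zeta(x))+\eps\,a_xf(a_x)+\eps\,b_xf(b_x),
\]
and each changes $D$ by at most $2\bar w(x)$. We have $\bar w\le w$, and $\eps\bar w\le\eps=w_\eps$ on $B_\eps$. By Lemma~\ref{lem:local}, the contribution of births and deaths to $\cG D$ is at most
\begin{equation}\label{eq:react}
C_0\,\dS(\xi,\zeta)+2\sum_{x\in B_\eps}w_\eps(x)\big(a_xf(a_x)+b_xf(b_x)\big).
\end{equation}

\step{Step (4): Conclusion}

We have $\cG V(\xi,\zeta)=\cG D(\xi,\zeta)+\cL^nH_\eps(\xi)+\cL^{n'}H_\eps(\zeta)$. As $B_\eps\subseteq\Lambda_n$, the terms of the sums in~\eqref{eq:H} and~\eqref{eq:react} that involve $a_x$ add up to at most
\[
\sum_{x\in\Lambda_n}w_\eps(x)\,a_x\big(3f(a_x)-g(a_x)\big)\le\kappa N\sum_{x\in\X}w_\eps(x)\le\kappa N\,H_\eps(\xi),
\]
by~\eqref{eq:kappa}. The terms involving $b_x$ are bounded in the same way. Adding~\eqref{eq:mig} and the remaining terms, and using~\eqref{eq:sandwich},
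\[
\cG V\le\big(C_0+2m(1+\rho)\big)\dS(\xi,\zeta)+(m\rho+\kappa N)\big(H_\eps(\xi)+H_\eps(\zeta)\big)\le CV,
\]
where $C=C_0+2m+3m\rho+\kappa N$.

By~\eqref{eq:super}, $e^{-Ct}V(\eta^{n,\xi}(t),\eta^{n',\zeta}(t))$ is a non-negative c\`adl\`ag supermartingale. The maximal inequality gives
\[
\PP\Big(\sup_{t\le T}V\big(\eta^{n,\xi}(t),\eta^{n',\zeta}(t)\big)>r\Big)\le\frac{e^{CT}}r\,V(\xi,\zeta),
\]
and~\eqref{eq:stability} follows from the two inequalities in~\eqref{eq:sandwich}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bansaye} V.~Bansaye. Approximation of stochastic processes by non-expansive flows and coming down from infinity. arXiv:1511.07396, 2015.

\bibitem{BKK} V.~Bezborodov, Y.~Kondratiev and O.~Kutoviy. Lattice birth-and-death processes. arXiv:1506.04309, 2015.

\bibitem{BDPP} C.~Boldrighini, A.~De~Masi, A.~Pellegrinotti and E.~Presutti. Collective phenomena in interacting particle systems. \emph{Stochastic Process. Appl.}, 25:137--152, 1987.

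\bibitem{Chen} M.-F.~Chen. \emph{From Markov Chains to Non-Equilibrium Particle Systems}. World Scientific, second edition, 2004.

\bibitem{DP} A.~De~Masi and E.~Presutti. \emph{Mathematical Methods for Hydrodynamic Limits}. Lecture Notes in Mathematics 1501. Springer, 1991.

\bibitem{FE} F.~Foutel-Rodier and A.~M.~Etheridge. The spatial Muller's ratchet: surfing of deleterious mutations during range expansion. \emph{Theor. Popul. Biol.}, 135:19--31, 2020.

\bibitem{GK} N.~L.~Garcia and T.~G.~Kurtz. Spatial birth and death processes as solutions of stochastic equations. \emph{ALEA}, 1:281--303, 2006.

\bibitem{LS} T.~M.~Liggett and F.~Spitzer. Ergodic theorems for coupled random walks and other systems with locally interacting components. \emph{Z. Wahrsch. Verw. Gebiete}, 56:443--468, 1981.

\bibitem{MOP} J.~L. de Oliveira Madeira, M.~Ortgiese and S.~Penington. Existence, uniqueness and moment bounds for a spatial model of Muller's ratchet. arXiv:2603.06468, 2026.

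\bibitem{MOP2} J.~L. de Oliveira Madeira, M.~Ortgiese and S.~Penington. A functional law of large numbers for a spatial model of Muller's ratchet. arXiv:2603.06478, 2026.

\bibitem{Muller} H.~J.~Muller. The relation of recombination to mutational advance. \emph{Mutat. Res.}, 1:2--9, 1964.

\bibitem{RS} F.~Redig and F.~Sau. Factorized duality, stationary product measures and generating functions. arXiv:1702.07237, 2017.

\bibitem{SX} D.~Schuhmacher and A.~Xia. A new metric between distributions of point processes. \emph{Adv. Appl. Probab.}, 40:651--672, 2008.

\end{thebibliography}

\end{document}
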